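\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof that countable compactness is $A$-invariant]
{A Short Proof that Countable Compactness is $A$-Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang recently showed that countable compactness of a Tychonoff space is
determined by its free Abelian topological group, which settled Open
Problem~7.10.1 of Arhangel'skii and Tkachenko. We give a short,
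self-contained proof of this theorem. It uses no compactifications and no
ultrafilters. Their place is taken by one continuous real-valued function,
chosen to minimize an integer.
\end{abstract}

\maketitle

\section{Introduction}

By a space we always mean a Tychonoff space. We write $F(X)$ for the free
topological group and $A(X)$ for the free Abelian topological group of a
space $X$, both in the sense of Markov. Two spaces are \emph{$M$-equivalent}
when their free topological groups are topologically isomorphic, and
\emph{$A$-equivalent} when their free Abelian topological groups are.

Both relations have long been known to preserve compactness and
pseudocompactness \cite[Section~7.10]{AT}. Arhangel'skii and Tkachenko asked
about countable compactness in \cite[Open Problem~7.10.1]{AT}.

\begin{question}\label{q:AT}
Does $M$-equivalence preserve countable compactness?
\end{question}

Huang \cite{H} answered the question by proving the next theorem. His
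introduction also describes an earlier partial result, for spaces all of
whose finite powers are countably compact.

\begin{theorem}[Huang]\label{thm:intro}
Every Tychonoff space that is $A$-equivalent or $M$-equivalent to a countably
compact Tychonoff space is itself countably compact.
\end{theorem}

The proof in \cite{H}, the only earlier one we know of, starts from three
results of \cite{AT}: pseudocompactness is $A$-invariant, pseudocompact sets
of words have bounded length, and $A(X)$ embeds topologically in
$A(\beta X)$ when $X$ is pseudocompact. It extends the given isomorphism to
one between $A(\beta X)$ and $A(\beta Y)$, and studies the ultrafilter limits
of the letters of a sequence of words as functions on
$\beta\omega\setminus\omega$. A category argument in that space then controls
which letters merge and cancel in the limit.

Our aim is a simpler proof, carried out in the original spaces. From
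\cite{H} we keep two ideas. The first is to expand a point of $Y$ in the basis
$X$, and each resulting letter back in the basis $Y$. The second is to select a
letter by means of an integer-valued homomorphism that need not be continuous.
The new step is the choice of this homomorphism. We take the sum of the
coefficients over a cozero set of $Y$ that contains as few of the relevant
letters as possible. Minimality lets us replace the homomorphism by a
continuous one on almost all of the selected words, and a single cluster point
in $X$ finishes the proof.

The embedding theorem, the extension of the isomorphism and the analysis on
$\beta\omega\setminus\omega$ are thus not needed. What we use of the other two
results of \cite{AT} is proved in a few lines in Section~\ref{sec:prelim}.
Working with supports and continuous functions is standard in the theory of
function spaces \cite{Ar,BG}. Krupski and Kucharski \cite{KK} have recently
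used supports of bounded size to study other $A$-invariants.

\section{Notation and preliminary facts}\label{sec:prelim}

Let $Z$ be a space. We write elements of $A(Z)$ as finite sums
$g=\sum_{z\in Z}g_z z$ with integer coefficients, and put
\[
 \supp_Z(g)=\{z\in Z:g_z\ne0\}.
\]
Any function $f:Z\to\R$ extends to the homomorphism
\[
 \hat f:A(Z)\to\R,\qquad \hat f(g)=\sum_{z\in Z}g_zf(z).
\]
The value $\hat f(g)$ depends only on the restriction of $f$ to $\supp_Z(g)$.
If $f$ is continuous, then so is $\hat f$, by the definition of $A(Z)$.

Recall that a space is countably compact if and only if every infinite subset
has an accumulation point, or equivalently, every sequence has a cluster
point. Such a space is pseudocompact, that is, all continuous real-valued
functions on it are bounded; see \cite[Section~3.10]{Eng}. We also use the
uniform boundedness principle: a pointwise bounded family of continuous linear
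functionals on a Banach space is bounded in norm.

The following facts are known; see \cite[Corollary~7.5.4 and Section~7.10]{AT}
and compare \cite{Ar}. We claim no novelty for them, and include a proof to
keep the paper self-contained.

\begin{proposition}\label{prop:bounded}
Let $P$ be a pseudocompact subspace of $A(Z)$.
\begin{enumerate}
\item The numbers $|\supp_Z(g)|$, $g\in P$, are bounded.
\item If $P$ generates the group $A(Z)$ algebraically, then $Z$ is
      pseudocompact.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w:Z\to\R$ be continuous. Each $g\in P$ defines a linear functional
\[
 \Lambda_g(f)=\widehat{wf}(g)=\sum_{z\in Z}g_zw(z)f(z)
\]
on the Banach space of bounded continuous functions $f:Z\to\R$ with the
supremum norm. Its norm is $\sum_z|g_zw(z)|$, because a continuous function
$Z\to[-1,1]$ can be prescribed arbitrarily on a finite set. For each fixed
$f$, the continuous function $\widehat{wf}$ is bounded on $P$. By the uniform
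boundedness principle, there is a constant $c_w$ such that
\begin{equation}\label{eq:bound}
 \sum_{z\in Z}|g_zw(z)|\le c_w\qquad(g\in P).
\end{equation}
Since $|g_z|\ge1$ for $z\in\supp_Z(g)$, the choice $w=1$ gives (1). If $P$
generates $A(Z)$, then every $z\in Z$ lies in the support of some $g\in P$, so
$|w(z)|\le c_w$ by \eqref{eq:bound}. Hence every continuous $w$ is bounded,
which gives (2).
\end{proof}

\section{A short answer to Question~\ref{q:AT}}

\begin{theorem}\label{thm:key}
Let $Y$ be a space, $X$ a countably compact subspace of $A(Y)$, and $D$ an
infinite subset of $Y$. Suppose that, for some $N<\omega$, every $d\in D$ is
an integer combination of the elements of a set $X_d\subseteq X$ with
$|X_d|\le N$. Then there is $x\in X$ such that $\supp_Y(x)$ contains an
accumulation point of $D$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bounded}(1), the finite sets
\[
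 S_d=\bigcup_{g\in X_d}\supp_Y(g)\qquad(d\in D)
\]
have bounded size. For a continuous function $u:Y\to[0,1]$ and $k<\omega$, put
\[
 D(u,k)=\bigl\{d\in D:\ u(d)=1\ \text{ and }\
        |\{y\in S_d:u(y)>0\}|\le k\bigr\}.
\]
This set is all of $D$ when $u=1$ and $k$ is large. Among all pairs $(u,k)$
for which $D(u,k)$ is infinite, fix one with \emph{the least possible} $k$.
Put
\[
 E=D(u,k),\qquad U=\{y\in Y:u(y)>0\},
\]
and let $\chi:Y\to\{0,1\}$ be the characteristic function of $U$.

\smallskip
For $d\in E$ we have $\hat\chi(d)=1$, so the integer-valued homomorphism
$\hat\chi$ cannot vanish on all of $X_d$. Choose $x_d\in X_d$ with
\begin{equation}\label{eq:letter}
 |\hat\chi(x_d)|\ge1.
\end{equation}
Since $X$ is countably compact, there is a point $x\in X$ each of whose
neighbourhoods contains $x_d$ for infinitely many $d\in E$. We show that $x$
is as required.

\smallskip
Suppose that the finite set $T=\supp_Y(x)$ contains no accumulation point of
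$D$. Then $T$ misses the closure of $D\setminus T$, so there is a continuous
$h:Y\to[0,1]$ equal to $0$ on $T$ and to $1$ on $D\setminus T$. Put
\[
 v=\max\{2uh-1,0\},\qquad f=\min\{2uh,1\},\qquad V=\{y\in Y:v(y)>0\}.
\]
Both $v$ and $f$ are continuous functions from $Y$ to $[0,1]$. Moreover,
$V\subseteq U$, and $v=1$ on $E\setminus T$. It follows that
\begin{equation}\label{eq:same}
 S_d\cap V=S_d\cap U
\end{equation}
for all but finitely many $d\in E$. Indeed, otherwise infinitely many
$d\in E\setminus T$ would satisfy $|S_d\cap V|\le k-1$. Then $D(v,k-1)$ would
be infinite, contrary to the choice of $k$.

\smallskip
The function $f$ equals $1$ on $V$ and $0$ outside $U$. So whenever
\eqref{eq:same} holds, $f$ agrees with $\chi$ on $S_d\supseteq\supp_Y(x_d)$.
By \eqref{eq:letter},
\[
 |\hat f(x_d)|=|\hat\chi(x_d)|\ge1
 \qquad\text{for all but finitely many }d\in E.
\]
But $f$ vanishes on $T$, so $\hat f(x)=0$. Hence $\{g\in X:|\hat f(g)|<1\}$ is
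a neighbourhood of $x$ that contains $x_d$ for only finitely many $d\in E$.
This contradicts the choice of $x$.
\end{proof}

The next two statements together make up Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:A}
If one of two $A$-equivalent spaces is countably compact, then so is the
other.
\end{theorem}

\begin{proof}
Call the spaces $X$ and $Y$, with $X$ countably compact, and identify $A(X)$
with $A(Y)$ by a topological isomorphism. Then $X$ is a pseudocompact subspace
that generates $A(Y)$, so $Y$ is pseudocompact by
Proposition~\ref{prop:bounded}(2). Now apply
Proposition~\ref{prop:bounded}(1) to the subspace $Y$ of $A(X)$. It gives
$N<\omega$ such that $|\supp_X(y)|\le N$ for all $y\in Y$.
Theorem~\ref{thm:key}, with $X_d=\supp_X(d)$, shows that every infinite set
$D\subseteq Y$ has an accumulation point in $Y$.
\end{proof}

\begin{corollary}\label{cor:M}
If one of two $M$-equivalent spaces is countably compact, then so is the
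other.
\end{corollary}

\begin{proof}
The topological group $A(X)$ is the quotient of $F(X)$ by its commutator
subgroup, so $M$-equivalent spaces are $A$-equivalent
\cite[Proposition~7.10.1]{AT}. The claim now follows from
Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:key} also yields Huang's auxiliary result
\cite[Theorem~3.8]{H}. There $A(K)=A(C)$ with $K$ and $C$ compact, the sets
$X\subseteq K$ and $B\subseteq C$ generate the same subgroup, and $X$ is
countably compact. The conclusion is that $B$ is countably compact. Given an
infinite $D\subseteq B$, take $Y=C$ and $X_d=\supp_K(d)\subseteq X$. These
sets have bounded size by Proposition~\ref{prop:bounded}(1), applied to
$C\subseteq A(K)$. Hence $D$ has an accumulation point in
$\supp_C(x)\subseteq B$ for some $x\in X$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Ar}
A.~V. Arhangel'skii, \emph{On linear homeomorphisms of function spaces},
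Soviet Math. Dokl. \textbf{25} (1982), 852--855.

\bibitem{AT}
A.~Arhangel'skii and M.~Tkachenko, \emph{Topological Groups and Related
Structures}, Atlantis Studies in Mathematics, vol.~1, Atlantis Press and World
Scientific, 2008.

\bibitem{BG}
J.~Baars and J.~de Groot, \emph{On Topological and Linear Equivalence of
Certain Function Spaces}, CWI Tract 86, Centre for Mathematics and Computer
Science, Amsterdam, 1992.

\bibitem{Eng}
R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{H}
Z.~Huang, \emph{Countable compactness is $A$-invariant} (manuscript title:
\emph{Countable Compactness and Free Abelian Topological Groups}), preprint,
2026, arXiv:2610.12131.

\bibitem{KK}
M.~Krupski and K.~Kucharski, \emph{On the $A$-invariance of the hereditary
Baire property and related results}, preprint, 2026, arXiv:2608.11115.

\end{thebibliography}

\end{document}
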